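# Linear gaps in Erdős–Pósa dualities for minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two minor-closed classes $\mathcal H$ and $\mathcal G$ form an *Erdős–Pósa pair* if every graph in $\mathcal G$ has either $k$ disjoint subgraphs outside $\mathcal H$, or at most $f(k)$ vertices whose deletion leaves a graph in $\mathcal H$. Paul, Protopapas, Thilikos, and Wiederrecht characterized these pairs, with a gap $f(k)=2^{\mathrm{poly}(k)}$. We prove that the gap is *linear* for every Erdős–Pósa pair in which $\mathcal G$ is not the class of all graphs. This is optimal. We also prove that the half-integral Erdős–Pósa property for minors holds in all graphs with gap $O_{\mathcal H}(k^c)$, where $c$ is an absolute constant. This answers a question of the same authors.

## 1 Introduction

A duality between packing and covering raises two questions: whether a gap function exists, and how fast it has to grow. For minor-closed classes the first question is settled in [1]. This paper is about the second.

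### 1.1 Erdős–Pósa dualities for graph minors

**Apices and barriers.** Let $\mathcal H$ be a minor-closed class that is *proper*, meaning that it omits some graph. We write $\mathsf{apex}_{\mathcal H}(G)$ for the least size of a set $S$ with $G-S\in\mathcal H$. An *$\mathcal H$-barrier* is a family of disjoint subgraphs, none of which is in $\mathcal H$, and $\mathsf{barrier}_{\mathcal H}(G)$ is the largest size of one. In a *half-integral* barrier every vertex may be used twice. (In [1] the members of a barrier share an obstruction of $\mathcal H$. This changes the parameters by a constant factor.)

For a minor-closed class $\mathcal G$, the pair $(\mathcal H,\mathcal G)$ is an *EP-pair* with *gap* $f$ if $\mathsf{apex}_{\mathcal H}(G)\le f(\mathsf{barrier}_{\mathcal H}(G))$ for all $G\in\mathcal G$.

**Known gaps.** When $\mathcal G$ is the class of all graphs, $(\mathcal H,\mathcal G)$ is an EP-pair exactly if $\mathcal H$ excludes a planar graph [8], and the gap is then $O(k\log k)$ [6]. If $\mathcal H$ is defined by excluding one planar graph and $\mathcal G$ is proper, the gap is linear [7].

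The main theorem of [1] covers all remaining cases. For each $\mathcal H$ it gives finitely many sequences of wall-like graphs such that $(\mathcal H,\mathcal G)$ is an EP-pair if and only if $\mathcal G$ omits a member of each sequence. Its gap is $2^{k^{O_{\mathcal H}(1)}}$. The same bound is obtained there for half-integral barriers in all graphs, where Liu [5] had proved that some gap exists.

The authors of [1] ask whether a polynomial gap is possible, perhaps of degree independent of $\mathcal H$. Polynomial bounds have since been found for the Graph Minor Structure Theorem [3] and for homogeneous walls [4]. The refined structure theorem behind [1] is still exponential [2], and we know of no improvement of the gap.

**Our results.**

**Theorem 1.1 (Main result).** *Let $\mathcal H$ and $\mathcal G$ be proper minor-closed classes. If $(\mathcal H,\mathcal G)$ is an EP-pair, then there is a constant $\alpha$ such that every $G\in\mathcal G$ satisfies*
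$$\mathsf{barrier}_{\mathcal H}(G)\le \mathsf{apex}_{\mathcal H}(G)\le \alpha\cdot\mathsf{barrier}_{\mathcal H}(G).$$

Thus, in a proper minor-closed class, the gap is either linear or does not exist, and the characterization of [1] tells which.

**Theorem 1.2.** *There is an absolute constant $c$ such that, for every proper minor-closed class $\mathcal H$, every graph $G$ has a half-integral $\mathcal H$-barrier of size $k$ or satisfies $\mathsf{apex}_{\mathcal H}(G)=O_{\mathcal H}(k^c)$.*

A *strict $\mathcal H$-bramble* is a family of pairwise intersecting connected subgraphs, none of which is in $\mathcal H$. Its *order* is the least size of a set meeting all its members. The next theorem answers another question of [1], posed there as open even for the class of planar graphs.

**Theorem 1.3.** *There is an absolute constant $c$ such that, for every proper minor-closed class $\mathcal H$, there is an $\alpha$ with the following property. Every graph with a strict $\mathcal H$-bramble of order at least $\alpha k^c$ has one of order at least $k$ that uses each vertex at most twice.*

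We do not determine the optimal exponent in Theorem 1.2. Unlike [1], we give neither explicit constants nor algorithms.

### 1.2 A high-level overview of our approach

Section 3 shows that, in a graph excluding a minor, a large apex number is witnessed by disjoint walls whose *total* order is linear in it. The usual recursion on separators would lose a logarithm here.

Sections 5–7 analyse one such wall. They produce a *chart*, which is a surface of bounded complexity with rooted graphs attached, such that some graph drawn on it lies outside $\mathcal H$. All small graphs drawn on the chart are minors of $G$, and this gives Theorems 1.2 and 1.3. Graphs drawn in disjoint *strips* can moreover be packed a linear number of times. Section 4 shows that, for an EP-pair, strips suffice.

**Sources of ideas.** The plan of the local analysis comes from [1]: confine rare cells to vortices, cut the vortices greedily, and simplify a model by the linkage theorem. We replace the repeated splitting of vortices, which is exponential, by the distance on a surface of Robertson and Seymour [10]. Lemma 3.1 adapts the treatment of disconnected obstructions in [1]. Lemma 3.3 combines the choice of a minimal piece, as in [23], with a bounded recursion depth, as in [22]. Lemma 3.4 uses a deletable-edge argument in the style of [23, 24]. Lemma 2.8 is a known rerouting trick (see [19]), and Lemma 4.1 is the construction of [8].

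## 2 Preliminaries

The *size* of a graph is its number of vertices plus edges. We write $k\cdot H$ for $k$ disjoint copies of $H$, and $\mathsf{excl}(H)$ for the class of $H$-minor-free graphs. A *$T$-path* has both ends, and no other vertex, in $T$. A set $X$ is *linked to $T$* if there are $|X|$ disjoint paths from $X$ to $T$. The sets linked to $T$ form a matroid, so we may speak of rank, closure, and flats.

**Meshes.** A *mesh of order $n$* is a union of $n$ disjoint paths, the *rows*, and $n$ disjoint paths, the *columns*. Each row meets each column in a path, called a *crossing*, and each row and column runs through its crossings in order, from the first to the last. Walls are meshes. A *submesh* is obtained by keeping some rows and columns and trimming them. A mesh in a surface is *flat* if it lies in a disc bounded by its perimeter.

If $|S|<n$, the rows and columns that avoid $S$ lie in one component of $G-S$, denoted by $\beta(S)$. A wall of order $n$ is *$\mathcal H$-robust* if $\beta(S)\notin\mathcal H$ whenever $|S|<n$.

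**Decompositions.** A *decomposition* of $G$ consists of an apex set $A$, a closed connected surface $\Sigma$, and subgraphs of $G-A$, called *cells* and *vortices*, that cover $G-A$ and partition its edges. Some vertices, including all that lie in two of these subgraphs, are *nodes* and are drawn as points of $\Sigma$. Each cell and vortex has a closed disc with its nodes on the boundary, and two discs meet only in common nodes. A cell has at most three nodes. The *depth* of a vortex is the largest number of disjoint paths in it from a segment of its nodes to its other nodes.

By splitting cells, we always assume that any two nodes of a cell are joined by a path in the cell that avoids its third node. The *torso* $\Gamma$ is the graph on the nodes that has, for each cell, a clique drawn along its disc. A path with no edge in a vortex *projects* to the path of $\Gamma$ that lists its nodes.

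A *hybrid subgraph* is obtained by choosing a subgraph of each vortex and, for each cell, either a subgraph of the cell or at most two of its torso edges. Every hybrid subgraph is a minor of $G$.

**Known results.** We use the following theorems.

**Proposition 2.1** ([11, 12]). *There is a polynomial $f$ such that treewidth $f(n)$ forces a wall of order $n$. In $K_r$-minor-free graphs, treewidth $O_r(n)$ suffices.*

**Proposition 2.2** ([3]; see [2, Proposition 1.1]). *There is a polynomial $f$ with the following property. Let $W$ be a wall of order $f(r)n$ in a $K_r$-minor-free graph $G$. Then $G$ has a decomposition of Euler genus at most $r^2$, with $|A|\le f(r)$ and at most $r^2$ vortices of depth at most $f(r)$. Moreover, some subwall of $W-A$ of order $n$ has no edge in a vortex and no cycle inside a cell.*

**Proposition 2.3** ([9]). *A vortex of depth at most $p$, with nodes $v_1,\dots,v_n$ in cyclic order, has a path decomposition $X_1,\dots,X_n$ with $v_i\in X_i$ whose adhesion sets $X_i\cap X_{i+1}$ have size at most $p$.*

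**Proposition 2.4** ([13]; see [1, Proposition 3.3]). *There is a function $\ell$ with the following property. Let $\mathcal L$ be a set of at most $h$ disjoint paths, and let $B$ be a subgraph of maximum degree two. If $\mathcal L\cup B$ has treewidth greater than $\ell(h)$, then it contains disjoint paths with the same pairs of ends as $\mathcal L$ and fewer edges outside $B$.*

**Proposition 2.5** ([14]). *If the edges of a graph are labelled by $\mathbb Z_2$, then there are $y$ disjoint $T$-paths of odd label sum, or at most $2y-2$ vertices meeting all such paths.*

**Proposition 2.6** ([15]). *Consider two systems of arcs with ends on the boundary of a compact surface, with $n$ arcs in total. Suppose that arcs of the same system meet only in their ends. Then a homeomorphism fixing the boundary moves one system so that it crosses the other $O(n^4)$ times.*

**Proposition 2.7** ([3]). *There is a polynomial $f$ such that a graph embedded with face-width at least $f(n)$ in a surface other than the sphere contains, as a minor, every $n$-vertex graph that embeds in that surface.*

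We also use three standard facts about drawings.

* **(F1)** A mesh of order $n$ in a surface of Euler genus $g$ has a flat submesh of order $\Omega(n/(g+1))$ [17].
* **(F2)** Let a graph of size $x$ be embedded in a disc. It is a minor of every mesh of order at least $cx$, for an absolute constant $c$. Its boundary vertices can be rooted at any prescribed crossings of the top row in the same cyclic order, and the rest of that row is not needed. This follows from visibility representations [18].
* **(F3)** Disjoint concentric cycles in an annulus, together with disjoint paths from the first cycle to the last, can be rerouted within the annulus so that each path meets each cycle in a path. See the proof of [1, Lemma 6.5].

**Lemma 2.8.** *Let $\mathcal P$ be a family of disjoint $T$-paths.*

1. *If $X$ is linked to $T$, then some linkage from $X$ to $T$ meets at most $|X|$ members of $\mathcal P$.*
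2. *If there are $y$ disjoint odd $T$-paths, then there are $y$ such paths that meet at most $2y$ members of $\mathcal P$.*

*Proof.* Choose the new paths with as few edges outside $\mathcal P$ as possible. Suppose they meet $P\in\mathcal P$ but use neither of its ends. Follow $P$ from one end to its first vertex $v$ on a new path $Q$. Replace one of the two parts of $Q$ at $v$ by this subpath: in the first case the part leading to $T$, and in the second whichever keeps the path odd. This saves an edge outside $\mathcal P$, a contradiction. ∎

## 3 From apex number to walls

In this section we turn a large apex number into robust walls. Let $\tau_H(G)$ be the least size of a set meeting every *connected* subgraph of $G$ that has an $H$-minor.

**Lemma 3.1.** *Let $H$ have $p$ components and let $t=\mathsf{apex}_{\mathsf{excl}(H)}(G)$. There are a partition of the components of $H$ into graphs $H^1,\dots,H^q$ and disjoint subgraphs $G_1,\dots,G_q$ of $G$ such that $\tau_{H^j}(G_j)=\Omega_p(t)$ for all $j$.*

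*Proof.* For a partition $\mathcal P$ of the components, a *$\mathcal P$-model* is a family of disjoint connected subgraphs, one for each part and containing that part as a minor. Let $t_{\mathcal P}$ be the least size of a set meeting all $\mathcal P$-models.

Choose $\mathcal P$ to maximize $t_{\mathcal P}\,p^{-2|\mathcal P|}$. Then $t_{\mathcal P}\ge tp^{-2p}$. Moreover, at most $t_{\mathcal P}/2$ vertices meet all models of all partitions obtained from $\mathcal P$ by merging two parts. Delete these vertices. The members of each remaining $\mathcal P$-model lie in distinct components, since otherwise a shortest path between two members would merge them.

Put $\lambda=t_{\mathcal P}/(6p^2)$. Give each remaining component $K$ the *$j$-weight* $\tau_{H^j}(K)$, and call it *$j$-light* if this is less than $\lambda$. Call $j$ *spread* if the $j$-light components have total $j$-weight at least $3p\lambda$.

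For each $j$ that is not spread, destroy all connected $H^j$-models in $j$-light components. This costs fewer than $t_{\mathcal P}/2$ vertices, so some $\mathcal P$-model survives. It provides distinct components $G_j$ of $j$-weight at least $\lambda$ for these indices.

The spread indices now take turns, each picking its heaviest unused light component. Each obtains weight at least $(3p\lambda-2p\lambda)/p=\lambda$. ∎

**Lemma 3.2.** *Let $\mathcal F$ be a nonempty family of connected subgraphs with no $p$ disjoint members, and suppose that $t$ vertices are needed to meet all members. Then there is a strict bramble of order at least $t/(4p)$ in which every element contains a member of $\mathcal F$.*

*Proof.* Put $\lambda=t/(2p)$, and call a component *active* if it contains a member of $\mathcal F$. As long as deleting at most $\lambda$ vertices splits an active component into at least two active ones, do so. This happens fewer than $p$ times and leaves fewer than $p$ active components.

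One of them, say $K$, cannot be made inactive by deleting $\lambda$ vertices. So $K-S$ has exactly one active component $K_S$ whenever $|S|\le\lambda$. The graphs $K_S$ with $|S|\le\lambda/2$ form the bramble, since $K_S$ and $K_{S'}$ both contain $K_{S\cup S'}$. ∎

**Lemma 3.3.** *Let $G$ be $K_r$-minor-free, and suppose that $t$ vertices are needed to meet all connected subgraphs not in $\mathcal H$. Then $G$ has disjoint subgraphs containing strict $\mathcal H$-brambles of total order at least $t/(4r5^r)$.*

*Proof.* Let $O_1,\dots,O_i$ be disjoint connected vertex sets, and let $A$ be disjoint from them. Let $\mathcal F_i(A)$ consist of the connected subgraphs of $G[A]$ that are not in $\mathcal H$ and have a neighbour in every $O_j$. Let $t_i(A)$ be the least size of a set meeting all of them. We show that $G[A]$ contains disjoint brambles of total order at least $t_i(A)/(4r5^{r-i})$. The induction is downward on $i$, and then on $|A|$.

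For $i=r$, any $r$ disjoint members would give a $K_{r,r}$-minor, so Lemma 3.2 applies.

Let $i<r$. We may assume that $A$ is connected and that $t_i(A)\ge3$. Write $N(B)$ for the set of neighbours of $B$ in $A\setminus B$. Call a nonempty set $B\subsetneq A$ *admissible* if $A\setminus B$ is connected and $t_i(B)\ge2|N(B)|$. Removing one vertex from $A$ gives an admissible set. Let $B$ be a minimal one, and put $O_{i+1}=A\setminus B$.

Let $S$ be a smallest set meeting all members of $\mathcal F_{i+1}(B)$. Let $B_1$ be the union of the components of $G[B]-S$ that belong to $\mathcal F_i(B)$. None of them has a neighbour in $O_{i+1}$, so $N(B_1)\subseteq S$. Also $t_i(B_1)\ge t_i(B)-|S|$.

Let $B_2$ be $A$ minus the component of $G[A\setminus B_1]$ that contains $O_{i+1}$. Then $B_1\subseteq B_2\subsetneq B$ and $N(B_2)\subseteq S$. By the minimality of $B$ we have $t_i(B_2)\le2|S|$, and hence $t_i(B)\le3t_{i+1}(B)$. Therefore
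$$t_i(A)\le t_i(A\setminus B)+|N(B)|+t_i(B)\le t_i(A\setminus B)+5t_{i+1}(B).$$
Apply induction to both terms. ∎

**Lemma 3.4.** *There is a polynomial $f$ such that a strict $\mathcal H$-bramble of order $f(\theta)$ forces an $\mathcal H$-robust wall of order $\theta$. In $K_r$-minor-free graphs, order $O_r(\theta)$ suffices.*

*Proof.* Let $X$ be a smallest set meeting the bramble. Let $(A,B)$ be a separation such that the members avoiding $A\cap B$ lie in $B\setminus A$. Then $(X\setminus A)\cup(A\cap B)$ meets the bramble, so
$$|X\cap A|\le|A\cap B|.\tag{1}$$
Thus $X$ is *well-linked*: every separation $(A,B)$ has order at least $\min(|X\cap A|,|X\cap B|)$.

Let $G'$ be an edge-minimal spanning subgraph in which $X$ is well-linked. Its treewidth is $\Omega(|X|)$ [20], so it contains a wall $W$ of order $10\theta$, where $|X|\ge2\theta$. We claim that, for $|S|<\theta$, the component $\beta(S)$ of $G'-S$ contains more than half of $X$. By (1), the corresponding component of $G-S$ then contains a member of the bramble, and so every subwall of order $\theta$ is robust.

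Suppose the claim fails. By well-linkedness, $G'$ then has a separation $(A,B)$ of order less than $2\theta$ with $X\subseteq A$ and a row of $W$ in $B\setminus A$. Choose it of least order, and then with $B$ minimal. Put $R=A\cap B$, and let $uv$ be an edge of that row.

By minimality, $G'-uv$ has a separation $(A',B')$ of order less than both $|X\cap A'|$ and $|X\cap B'|$, with $u\in A'\setminus B'$ and $v\in B'\setminus A'$. Put $Q=A'\cap B'\cap B$. The separation $(A\cap A',B\cup B')$ of $G'$ has order $|A'\cap B'|-|Q|+|R\cap A'|$. Well-linkedness gives $|Q|<|R\cap A'|$, and symmetrically $|Q|<|R\cap B'|$.

Some row avoids $R\cup Q\cup\{u,v\}$, and by symmetry it lies in $B'\setminus A'$. Now $(A\cup A',(B\cap B')\cup\{u\})$ is a separation of $G'$ of order at most $|R\setminus A'|+|Q|+1\le|R|$. Its second side is a proper subset of $B$, because it misses the nonempty set $(R\cap A')\setminus B'$. This contradicts the choice of $(A,B)$. ∎

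## 4 Charts and strips

In this section we define the objects that describe a graph near a robust wall, and we show how the Erdős–Pósa property simplifies them.

**Templates.** A *petal* is a graph with a nonempty sequence of distinct vertices, its *roots*. A *template* is a compact surface, each component of which has a boundary, together with finitely many disjoint directed boundary arcs. These arcs are the *slots*, and each is labelled by a petal.

A *graph over the template* is built as follows. Embed a graph in the surface so that it meets the boundary only in vertices inside slots. Split the vertices of each slot into consecutive groups. Identify each group, in order, with the roots of a new copy of the slot's petal. A slot may carry any number of copies.

A *strip* is a disc in the surface that meets the boundary in at most two arcs, each inside a slot. A graph over the template is *thin* if it is drawn in pairwise disjoint strips, with each petal attached along one of these arcs.

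**Charts.** A *chart* is a template on a connected surface, together with a finite set of *free petals*. Slots on the same boundary component have the same direction. If the surface is orientable, we orient it and direct all slots positively, including those added below.

A *graph over the chart* is a graph over a template obtained by cutting any number of new holes, each with one slot labelled by a free petal. We may assume that each new slot carries a single copy.

An *anchoring* of the chart is a template obtained by adding, for each free petal, one slot on the *existing* boundary. This slot is labelled by the free petal, with its roots possibly shifted cyclically.

**Lemma 4.1.** *Let $Y$ be a graph over a template or a chart. For every $k$, some graph of size $O(k^2)$ over it contains $k$ subdivisions of $Y$, with no vertex in three of them. The constant depends only on the size of $Y$.*

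*Proof.* Draw $k$ slightly perturbed copies of $Y$, each with its own petals, so that any two copies cross a bounded number of times and no three share a point. Replace each crossing by a vertex. ∎

**Lemma 4.2.** *Let $\Theta$ be a template. Suppose that, for every $\nu$, some graph over $\Theta$ has $\nu\cdot H$ as a minor. Then $H$ is a minor of a thin graph over $\Theta$.*

*Proof.* Call a component of $H$ *local* if it is a minor of a graph drawn in a strip with at most one boundary arc. Local components can be added to any thin graph, in tiny new strips. So assume that no component is local.

Take $\nu$ models of each component, all disjoint, in a graph over $\Theta$. Turn each petal copy into a clique. The resulting graph is almost embeddable with parameters depending only on $\Theta$, so it excludes a fixed clique minor [21]. Join two models if they meet a common petal copy. This graph on the models is a minor of the previous one, so it has bounded average degree. Hence we can keep $\Omega(\nu)$ models of each component so that no two meet a common petal copy.

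For each kept model, let $E_i$ be a thin neighbourhood of its embedded part together with the arcs spanned by the roots of the petals it meets. The $E_i$ are disjoint connected subsurfaces. Let $J$ be the union of the slots. For a subsurface $E$, put
$$e(E)=2\chi(E)-\#\{\text{components of }E\cap J\}.$$
This quantity is additive when we cut along the frontiers of the $E_i$. It is positive only for discs that meet $J$ in at most one arc.

Boundedly many complementary pieces meet the boundary outside $J$. Any other complementary piece with $e>0$ has a single frontier curve, and we absorb it into the adjacent $E_i$. Afterwards $\sum_i e(E_i)$ is bounded below by a constant.

Since no component is local, no $E_i$ has $e>0$, and no $E_i$ is an annulus disjoint from $J$. Only boundedly many are Möbius bands. So all but boundedly many $E_i$ are discs that meet $J$ in two arcs. For large $\nu$ we can pick one of these for each component of $H$. ∎

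**Lemma 4.3.** *Let $\Theta_1,\dots,\Theta_q$ be charts with anchorings $\Theta'_1,\dots,\Theta'_q$, and let $\mathcal Y$ be a finite set of graphs. Let $\mathcal C$ consist of all disjoint unions of one graph over each $\Theta_j$ and any number of copies of members of $\mathcal Y$. Suppose that $(\mathcal H,\mathcal G)$ is an EP-pair, $\mathcal C\subseteq\mathcal G$, and $\mathcal C\not\subseteq\mathcal H$.*

*Then there are thin graphs over the $\Theta'_j$ whose disjoint union with some copies of members of $\mathcal Y$ is not in $\mathcal H$.*

*Proof.* Throughout, we allow copies of members of $\mathcal Y$ to be added to any graph. We use the following principle twice.

> $(*)$ If all graphs over a template lie in $\mathcal G$, and one of them is not in $\mathcal H$, then a thin one is not in $\mathcal H$.

Indeed, by Lemma 4.1 these graphs have unbounded apex number, so they have unbounded barriers. Hence, for some obstruction $H$ of $\mathcal H$, they contain $\nu\cdot H$ for every $\nu$. Remove from $H$ the components that are minors of members of $\mathcal Y$, and apply Lemma 4.2.

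**First application.** Fix a graph in $\mathcal C\setminus\mathcal H$. For each free petal $\pi$, take a half-disc along its anchored slot, and slide all holes labelled $\pi$ into it. We can arrange that their slots have the same direction as the anchored slot, relative to an orientation of the half-disc. In an orientable surface this is automatic. Otherwise we slide holes along a one-sided curve as necessary.

Regard the part of the graph in the half-disc as a single petal $\pi^\circ$. Its roots lie where edges leave the half-disc; if there are none, add an isolated root. Replace each label $\pi$ by $\pi^\circ$ in the anchorings. The graphs over the disjoint union of these templates belong to $\mathcal C$, and one of them is not in $\mathcal H$. By $(*)$, some graph outside $\mathcal H$ is drawn in disjoint strips $E_1,\dots,E_n$.

**Second application.** Unfold the petals $\pi^\circ$ again. Each $E_i$ becomes a disc with holes, and we view it as a template. Its slots are its arcs in original slots of the chart and one slot on each hole. Graphs over the disjoint union of these templates again belong to $\mathcal C$, and one of them is not in $\mathcal H$. By $(*)$, a thin one is not in $\mathcal H$.

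Consider a new strip inside the unfolded $E_i$. Each of its arcs has the same label as one of the at most two arcs of $E_i$ in the anchoring. It also has the same direction, relative to an orientation of $E_i$. So the new strip can be redrawn inside $E_i$, either running from one arc to the other or staying next to one arc. Any number of strips can be redrawn in this way side by side. The result is thin over the anchorings. ∎

The next three sections prove the following theorem.

**Theorem 4.4 (Local structure theorem).** *There is an absolute constant $c$ with the following property. For every proper minor-closed class $\mathcal H$ there are a constant $\alpha$ and, for each $r$, a finite set $\mathfrak T_r$ of charts. Let $G$ be $K_r$-minor-free, with an $\mathcal H$-robust wall of order $\theta\ge\alpha(rN)^c$. Then some $\Theta\in\mathfrak T_r$ satisfies the following.*

1. *Some graph over $\Theta$ of size at most $\alpha$ is not in $\mathcal H$. Every component of every petal of $\Theta$ contains a root.*
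2. *Every graph over $\Theta$ of size at most $N$ is a minor of $G$.*
3. *$\Theta$ has an anchoring such that, for every thin graph $Y$ over it, $\lfloor\theta/\alpha'\rfloor\cdot Y$ is a minor of $G$. Here $\alpha'$ depends only on $\mathcal H$, $r$, $N$, and $Y$.*

## 5 Clearing a landscape

In this section we find a decomposition in which every type of cell is either absent or plentiful.

**Constants.** Fix $\mathcal H,r,N,G$ and the robust wall. *Bounded* means bounded in terms of $\mathcal H$. *Polynomial* means at most $O_{\mathcal H}((rN)^{c})$ for an absolute constant $c$. We use integers
$$1\ll w\ll\sigma\ll L\ll m\ll R\ll m'\ll\theta,$$
where $x\ll y$ means that $y/x$ exceeds a sufficiently large polynomial. We take $w,\sigma,L$ polynomial and $m$ as large as possible, so that $\theta/m$ is polynomial. It is important that the depth of the vortices will not depend on $m$.

Choose a bounded $h$ as follows. Every connected graph outside $\mathcal H$ contains a connected subgraph outside $\mathcal H$ that is a subdivision of a simple graph of size at most $h$, with any one prescribed vertex as a branch vertex. Put $b=\max(3,\ell(h)+1)$, and let $s$ be sufficiently large in terms of $h$ and $b$.

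From now on petals have size at most $10(h+b)$ and a root in every component. The *patterns* are those with at most three roots; let $n_1$ be their number. A cell *holds* a pattern *at* a set $Q$ of its nodes if the cell, with its other nodes deleted, has the pattern as a minor rooted at $Q$. If $\Sigma$ is oriented, the roots must appear in positive cyclic order.

Choose one vertex from each row of the robust wall, and let $\rho$ be the rank function for linkages in $G$ to these vertices. By Menger's theorem, for $|S|<\theta$,
$$X\cap\beta(S)=\emptyset\ \Longrightarrow\ \rho(X)\le2|S|.\tag{2}$$
Conversely, if $\rho(X)<\theta$, then $X\cap\beta(S)=\emptyset$ for some $S$ of size $\rho(X)$.

### 5.1 Landscapes and zones

A *noose* is a simple closed curve that meets an embedded graph $\Gamma$ only in nodes. A *landscape of order $R$* is an embedded graph with a flat mesh of order at least $R$, such that every noose with fewer than $R$ nodes bounds a disc containing no row. We use two standard properties of face-width; see [16, Section 5.5] and [10].

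* **(L1)** For $|Z|\le R/2$, the cycles of the submesh that avoids $Z$ lie in one block of $\Gamma-Z$, its *core*. Every face of the core is an open disc bounded by a cycle.
* **(L2)** Deleting a node, or all nodes in the closure of a face of the core, lowers the orders of the landscape and of its mesh by $O(1)$.

For (L2), note that such a face lies in one brick of the mesh or outside its perimeter. A noose through the enlarged face can be rerouted through the old face at the cost of two nodes.

The *distance* between two faces is the least size of a set $Z$ such that both lie in one face of the core of $\Gamma-Z$. It satisfies the triangle inequality up to $R/2$, and deleting nodes does not increase it. To measure distances from a cell, we use a fixed face incident with one of its nodes.

**Lemma 5.1.** *Let $x$ be a face, and let $\lambda,n\ge1$ with $\lambda+n\ll R$. There are disjoint cycles $C_1,\dots,C_n$ bounding nested discs $x\subseteq\Delta_1\subseteq\dots\subseteq\Delta_n$ such that:*

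* **(Z1)** *If $|Z|\le\lambda$, the core of $\Gamma-Z$ meets $C_1$. It contains every cycle of $\Gamma-Z$ in $\Delta_n$ that surrounds $\Delta_1$.*
* **(Z2)** *Each node of $C_{j+1}$ shares a face with a node of $C_j$. Any two nodes of $C_1$ are joined by a curve in $\Delta_1$ that meets $\Gamma$ in at most $\lambda$ further nodes and in no edge.*
* **(Z3)** *If $n>\lambda$, every face within distance $\lambda$ of $x$ lies in $\Delta_{\lambda+1}$. Every face in $\Delta_n$ is within distance $\lambda+2n$ of $x$.*

*Proof.* Choose $Z_0$ with $|Z_0|\le\lambda$ so that the face of the core of $\Gamma-Z_0$ containing $x$ is inclusion-maximal. Let $C_1$ be its boundary. Given $\Delta_j$, delete its nodes, and let $C_{j+1}$ bound the face of the new core that contains $\Delta_j$. This is possible by (L2).

If (Z1) failed for $Z$, a face of the core of $\Gamma-Z$ would properly contain the interior of $\Delta_1$.

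All edges of $C_1$ border one face of $\Gamma-Z_0$, which gives the second part of (Z2). Likewise, all edges of $C_{j+1}$ border one face of the graph left after deleting the nodes of $\Delta_j$. This face contains $\Delta_j$, since otherwise at most one node would separate $\Delta_j$ from the core, contrary to (Z1). This gives the first part of (Z2).

A set of at most $\lambda$ nodes misses one of $C_1,\dots,C_{\lambda+1}$, and that cycle lies in its core by (Z1). This gives the first part of (Z3). Finally, (Z2) gives noncrossing curves from the nodes of $C_n$ to $C_1$, each with $n$ nodes. Deleting $Z_0$ and the nodes of two consecutive curves merges everything between them with $x$. ∎

### 5.2 The clearing lemma

**Lemma 5.2.** *$G$ has a decomposition of Euler genus at most $r^2$, with $|A|\ll m'$ and with polynomially many vortices (at least one) of polynomial depth, such that:*

1. *The torso is a landscape of order $R$. Its mesh has order $\gg m'$ and is the projection of a submesh of the robust wall.*
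2. *If $|Z|\le3$, every component of $\Gamma-Z$ other than $\beta(Z)$ contains a node of a vortex.*

*Proof.* Apply Proposition 2.2, and fix path decompositions of the vortices. We maintain a submesh of the wall in $G-A$ that has no edge in a vortex and no row inside a cell.

Apart from the four outermost ones on each side, its rows and columns project to a mesh. Indeed, an inner crossing has four disjoint paths to rows and columns that avoid any three given nodes, so it is not hidden inside a cell. We repeat two operations.

*Merging.* If a component $K$ violates (2), merge all cells that meet $K$ into one cell whose nodes are the neighbours of $K$. Draw it along a tree inside the old discs. This reduces the number of nodes.

*Cutting.* Suppose that a noose with fewer than $R$ nodes bounds no disc free of rows. Choose it to avoid the interiors of cells and to cross vortex discs as few times as possible. It crosses each vortex at most once. Otherwise a shortcut through the vortex would split it into two nooses, one of which is still of this kind.

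Move its nodes to $A$, together with the at most four adhesion sets needed to cut each crossed vortex. Cut $\Sigma$ along the noose, cap the new boundaries with discs, and keep the component that contains the intact rows. The rest of the graph goes into a cell without nodes. The vortex pieces along one cap form a single new vortex, whose path decomposition is the concatenation of theirs.

Each cut lowers the Euler genus, adds at most two vortices, and does not increase the adhesion. So there are at most $r^2$ cuts. At the end apply (F1), and add an empty vortex if there is none. ∎

**Lemma 5.3.** *$G$ has a decomposition of Euler genus at most $r^2$, with $|A|\ll m'$ and polynomially many vortices (at least one) of polynomial depth. There is also a set of* dead *vertices, of $\rho$-rank $O_{\mathcal H}(m')$, such that the following hold.*

1. *Each vortex fills a disc $\Delta_0$ bounded by a cycle $C_0$. It is surrounded by disjoint cycles $C_1,\dots,C_s$ of the torso, bounding nested discs $\Delta_j$. Each node of $C_{j+1}$ shares a face with a node of $C_j$. The discs $\Delta_s$, called* zones*, are disjoint.*
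2. *Deleting the interiors of the zones leaves a landscape $\Gamma_{\rm out}$ of order $R/2$, whose mesh is as in Lemma 5.2. In $\Gamma_{\rm out}$, any two zones are at distance more than $m$.*
3. *Call a cell* remote *if its distance in $\Gamma_{\rm out}$ from every zone exceeds $L$. No node of a remote cell is separated from the mesh by three other nodes.*
4. *Every pattern is* extinct *or* abundant*. It is extinct if every set at which a cell holds it contains a dead vertex. It is abundant if both of the following hold.*
   * *(a) It is held by $Nn_1$ remote cells at pairwise distance more than $L$.*
   * *(b) It is held by remote cells at $m'$ disjoint sets that have a $\rho$-independent system of representatives.*

*Proof.* Start from Lemma 5.2 and proceed in rounds. Each round begins with a set of faces, the *centres*, which includes every face containing a vortex.

**Step 1.** While two centres are within distance $m$, move a set witnessing this to $A$, and identify the two centres. The set can be chosen inside the merged face.

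**Step 2.** Apply Lemma 5.1 to each centre, with $\lambda=L$ and $n=L+2+s$. By (Z3) the resulting discs are disjoint. Rename the last $s+1$ cycles $C_0,\dots,C_s$, and turn everything inside $C_0$ into one vortex. By (Z3), this swallows every cell within distance $L$ of a centre.

**Step 3.** If (2) and (4) hold, stop. Otherwise turn each zone into a vortex, and start a new round in $\Gamma_{\rm out}$ with the zones as centres. If some pattern $\pi$ is neither extinct nor abundant, also do one of the following.

* If (a) fails, add a maximal family of cells as in (a) to the centres.
* If (b) fails, take a maximal family of sets as in (b), and declare the closure of their union dead. Every set at which a remote cell holds $\pi$ meets this closure.

In either case $\pi$ is extinct after Step 2 of the next round, and it stays extinct. If instead two zones were too close, the number of centres drops. So the number of rounds and the total number of centres are polynomial.

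Each identification adds at most $m$ vertices to $A$ and lowers the order by $O(m)$. Each zone lowers it by $O(L+s)$. The total loss is less than $R/2$.

By (Z2), any two boundary nodes of a new vortex are joined inside it by a curve with $O(L+s)$ nodes. We may assume that this curve crosses each old vortex at most once. So the depth of the new vortex is at most $O(L+s)$ plus the sum of the depths of the old vortices inside it. The total depth therefore grows additively, and it remains polynomial.

For (3), suppose that three nodes cut off a component $K$ containing a node of a remote cell. Then $K$ contains no node of a zone, since otherwise the cell would be within distance $L$ of that zone. All deleted and swallowed nodes lie in zones, so $K$ has the same neighbours in the original torso. This contradicts Lemma 5.2(2). ∎

## 6 Harvesting

In this section we find the chart and prove part (1) of Theorem 4.4. We work in the decomposition of Lemma 5.3.

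**Sectors.** Fix a zone. From each node $u$ of $C_s$, follow shared faces inward to obtain a curve $\gamma_u$. It meets each $C_j$ in one node and otherwise avoids the torso and the cells. Choose the curves so that two of them coincide once they meet.

Fix a base node $u_0$ of $C_s$. Order $C_s$ starting from $u_0$, and $C_0$ starting from the foot of $\gamma_{u_0}$. Apply Proposition 2.3 to the vortex in this order. Let $S_u$ consist of the nodes of $\gamma_u$ and the two adhesion sets of the bag at its foot. Its size is polynomial.

The *interval* $(u,u')$ consists of the nodes of $C_s$ strictly between $u$ and $u'$. Its *sector* consists of the part of $G$ between $\gamma_u$ and $\gamma_{u'}$ and the bags strictly between their feet, with $S_u\cup S_{u'}$ deleted. We say that $(u,u')$ *precedes* $(v,v')$ if $u'\le v$. Their sectors are then disjoint.

Let $P\subseteq V(C_s)$ contain $u_0$, and delete $S_u$ for all $u\in P$. Every component of the rest of the zone that meets $C_s$ lies in the sector between two consecutive nodes of $P$.

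**Occurrences.** A *letter* is a triple $(\pi,i,j)$, where $\pi$ is a petal with at most $b$ roots and $0<i<j<s-b$. There are boundedly many letters. An *occurrence* of the letter is an interval $I$ together with an *exit* $u\in I$, such that the sector of $I$ contains the following.

* A *body*: a hybrid subgraph strictly inside $\Delta_{j+1}$ that has $\pi$ as a rooted minor. Cells in which it uses actual edges of $G$ have all their nodes strictly inside $\Delta_i$. Each root lies outside $\Delta_i$ and is joined to $C_i$ by a torso edge of the body.
* *Legs*: disjoint torso paths from the roots to $C_{j+b}$. They avoid $\Delta_i$ and the rest of the body, meet $C_{j+b}$ only at their ends, and arrive in the order of the roots.
* A *rail*: a torso path from $C_{j+1}$ to $u$ whose interior lies strictly between $C_{j+1}$ and $C_s$.

**Lemma 6.1.** *Take $b$ occurrences of a letter $(\pi,i,j)$, each preceding the next. The part of the zone that they span contains a hybrid subgraph with $\pi$ as a rooted minor. Its roots are exits of these occurrences, in order, and it meets $C_s$ nowhere else.*

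*Proof.* Use the body and legs of the first occurrence, all $b$ rails, and the arcs of $C_{j+1},\dots,C_{j+b}$ in this part of the zone. Every leg and every rail meets every arc. A set with fewer vertices than there are roots misses a leg, an arc, and a rail. By Menger's theorem, the roots are linked to exits while avoiding the rest of the body.

Extended by the edges to $C_i$, these paths are noncrossing curves between opposite sides of a rectangle. So they preserve the order. ∎

**Lemma 6.2.** *There is a chart $\Theta$ satisfying Theorem 4.4(1) with the following properties.*

* *Its surface $\Sigma^\circ$ is $\Sigma$ minus the interiors of boundedly many zones, at least one.*
* *Its free petals are abundant patterns, and it has boundedly many slots.*
* *Each slot has a letter with its petal, and $m'$ occurrences of that letter with $\rho$-independent exits. On each zone these occurrences precede one another, slot by slot, in the order of the slots.*

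*Proof.* Let $g_0$ be such that a fixed obstruction of $\mathcal H$ embeds in every surface of Euler genus greater than $g_0$. If $\Sigma$ is such a surface, use no slots and no free petals. So assume that its Euler genus is at most $g_0$.

**Step 1: Bounding the number of slots.** Call a chart *good* if some graph over it is not in $\mathcal H$. For a given closed surface and set of free petals, a chart is determined by a multiset of words over a finite alphabet, one word for each hole. Adding slots or holes preserves goodness, and holes without slots are irrelevant.

By Higman's lemma [25], applied twice, there is a bounded $n_0$ such that every good chart remains good after all but $n_0$ suitable slots are deleted. Finitely many charts remain, so each has a witness of bounded size.

**Step 2: Cutting the zones.** For each zone and each word $\lambda_1\cdots\lambda_n$ of at most $n_0$ letters, try to choose $m'$ occurrences of $\lambda_1$, then $m'$ of $\lambda_2$, and so on. At each step, consider the occurrences of the current letter that are preceded by the previous choice and whose exit is outside the $\rho$-closure of the previous exits. Choose one whose interval ends first.

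Let $P$ contain all base nodes. For each chosen interval $(u,u')$, add $u'$ and its predecessor on $C_s$ to $P$. For each word and zone, declare the closure of the chosen exits dead.

> $(**)$ Suppose $\lambda_1,\dots,\lambda_n$ have occurrences $I_1,\dots,I_n$, each preceding the next, that contain no node of $P$ and whose exits are not dead. Then the attempt for this word succeeds.

Indeed, suppose that the previous choice precedes $I_1$. Then $I_1$ is eligible, so the next choice ends no later than $I_1$. As $I_1$ avoids $P$, that choice also precedes $I_1$. Thus all $m'$ choices for $\lambda_1$ exist and precede $I_1$, and hence also $I_2$. The same argument applies to the remaining letters.

**Step 3: A tame model.** Let $S$ consist of $A$, all sets $S_u$ with $u\in P$, and a smallest set separating the dead vertices from the robust wall. The size of $S$ is less than the order of the mesh. So $\beta(S)\notin\mathcal H$, it contains a node of the mesh, and it contains no dead vertex. Take a connected subgraph $M\notin\mathcal H$ of $\beta(S)$ that is a subdivision of a simple graph of size at most $h$, with that node as a branch vertex.

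Call a cell *special* if it contains an edge of $M$ incident with a branch vertex. There are at most $2h$ special cells. In every other cell, replace the paths of $M$ by torso edges. As $s$ is large, there is an $i>0$ with $i'=i+(b+2)^2<s$ such that, in every zone, the closed annulus between $C_i$ and $C_{i'}$ contains no node of a special cell. In particular it contains no branch vertex.

Let $B$ be the union of the cycles $C_i,\dots,C_{i'}$ of all zones, minus the sets $S_u$ with $u\in P$. Let $\mathcal L$ consist of the paths left when the branch vertices are deleted from $M$. Reroute $\mathcal L$ within $\mathcal L\cup B$ to minimize the number of edges outside $B$, and keep the name $M$. By Proposition 2.4, $\mathcal L\cup B$ now has treewidth less than $b$. The rerouted $M$ is still a hybrid subgraph and avoids every $S_u$ with $u\in P$. Outside the annuli it has gained no vertex.

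**Step 4: Cutting the model into petals.** Consider a sector between consecutive nodes of $P$ in which $M$ meets $\Delta_i$. The cycles $C_i,\dots,C_{i'}$ meet this sector in arcs of $B$. An *excursion* is a subpath of $M$ that leaves $C_i$ outward and stops when it first returns to $C_i$ or reaches $C_{i'}$. Its *height* is the largest index of a cycle that it meets.

Any $b+1$ disjoint subpaths of $\mathcal L$ that all meet the same $b+1$ arcs would form with these arcs a bramble of order $b+1$. This is impossible, so at most $b$ excursions have height greater than $i+b$. Hence there is a $j$ with $i+b<j<i'-b$ such that no height lies in $[j+1,j+b]$.

Follow each excursion of height greater than $j+b$ from each of its ends on $C_i$ until it first meets $C_{j+b}$. The same bramble argument shows that there are at most $b$ such paths. There is at least one, because $M$ is connected and reaches $C_s$.

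Let the body consist of the part of $M$ in the sector and in $\Delta_i$, the excursions of height at most $j$, and the first edges of these paths. Their second vertices are the roots, and their remainders are the legs. After suppressing vertices of degree two, the body is a petal $\pi$ of the permitted size. A path of $M$ from the body to $C_s$ contains a subpath that projects to a rail, and its exit is not dead. So the sector gives an occurrence of $(\pi,i,j)$.

Each special cell outside the discs $\Delta_i$ holds its part of $M$ as a pattern, at a set with no dead vertex. This pattern is therefore abundant. The rest of $M$ is embedded in $\Sigma$ outside the discs $\Delta_i$.

Thus $M$ is a minor of a graph over the chart that has one slot for each of these sectors and the abundant patterns as free petals. By Step 1, at most $n_0$ slots suffice. By $(**)$, their words have the required occurrences. ∎

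The charts obtained in this way form a finite set $\mathfrak T_r$ that does not depend on $N$.

## 7 Building frames

In this section we prove parts (2) and (3) of Theorem 4.4. Let $g$ be the Euler genus of $\Sigma$, and let $\kappa=\dim H_1(\Sigma^\circ;\mathbb Z_2)$.

### 7.1 Bands

Choose a submesh of order $3m$ whose disc $D^+$ avoids the zones. There are many disjoint choices, and we will use this freedom below. Let $D$ be the disc of its central submesh of order $m$.

On every second column, the node where the column leaves $D$ upward is a *peg*. Let $T$ be the set of pegs. Obtain $\Gamma'$ from $\Gamma_{\rm out}$ by deleting all nodes of $D$ other than pegs, and keeping at each peg only its upward column edge.

A set $Z$ of at most $m/10$ nodes misses one of the concentric cycles around $D$ in $D^+$, and also two columns that join this cycle to $T$. The cycle lies in the core of $\Gamma_{\rm out}-Z$. Hence every node of $\beta(Z)$ outside $D^+$ has a path to $T$ in $\Gamma'-Z$.

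**Lemma 7.1.** *Every $\rho$-independent set $X$ of at least $m'/2$ nodes of $\Gamma_{\rm out}$ outside $D^+$ contains $\lfloor m/10\rfloor$ nodes linked to $T$ in $\Gamma'$.*

*Proof.* Otherwise a set $Z$ of fewer than $m/10$ nodes separates $X$ from $T$, and so $X$ misses $\beta(Z)$ in $\Gamma_{\rm out}$. Let $S$ consist of $A$, $Z$, and the sets $S_u$, where $u$ is a base node or a node of $Z$ on the boundary of a zone.

A path in $G-S$ between nodes of $\Gamma_{\rm out}$ yields a walk in $\Gamma_{\rm out}-Z$: each visit to a zone stays in one sector and can be replaced by an arc of $C_s$. So $X$ misses $\beta(S)$ in $G$. By (2), $|X|\le2|S|<m'/2$, a contradiction. ∎

A *band* is a sequence of disjoint $T$-paths in $\Gamma'$ such that any two consecutive ones, with two arcs of $\partial D$, bound a disc in $\Sigma^\circ$ outside $D$. Its *width* is the number of paths, and the union of these discs is its *ribbon*.

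**Lemma 7.2.** *For every $x\le m/20$ there are $\kappa$ bands of width $\Omega_\kappa(x)$ with disjoint ribbons, such that the following holds. Let $\Sigma'$ be the union of $D$ and the ribbons. Then the rest of $\Sigma^\circ$ consists of annuli, called* collars*, one along each boundary component. In particular, $\Sigma'$ is homeomorphic to $\Sigma^\circ$.*

*Proof.* Every $T$-path has a class in $H_1(\Sigma^\circ,D;\mathbb Z_2)\cong H_1(\Sigma^\circ;\mathbb Z_2)$. Let $\varphi$ be a nonzero linear functional on this space, represented by a labelling of the edges.

We claim that no set $Z$ of at most $2x$ nodes meets all odd $T$-paths. By (L1) and Lemma 5.3(2), the core of $\Gamma_{\rm out}-Z$ has disc faces, and the zones lie in distinct faces. So it contains an odd cycle. We may take this cycle on or outside an intact concentric cycle around $D$. It then has two disjoint paths to $T$ in $\Gamma'-Z$, and one of the two resulting $T$-paths is odd.

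We build the bands one at a time, keeping their classes independent. Choose $\varphi$ vanishing on the existing bands. Let $y$ be a quarter of their least width, with $y=x$ initially. Proposition 2.5 and Lemma 2.8 give $y$ disjoint odd paths that avoid at least half of each band. Disjoint essential arcs fall into $O(\kappa)$ parallel classes, and the largest class is the new band.

At the end, $H_1(\Sigma')\to H_1(\Sigma^\circ)$ is an isomorphism. Each complementary component therefore has trivial homology relative to its frontier. It thus has Euler characteristic zero and contains a boundary component of $\Sigma^\circ$, so it is an annulus. ∎

The conclusion persists when the bands are narrowed.

**Frames.** A *frame* consists of the mesh in $D$, disjoint bands, and disjoint copies of petals outside $\Sigma'$ whose roots are joined by disjoint paths to pegs on $\partial\Sigma'$. The frames below contain no triangle of torso edges, and no torso edge of a cell that is used as a petal. So they are hybrid subgraphs.

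By (F2), a graph drawn in $\Sigma'$ and attached to these petals is a minor of $G$, provided that:

* its vertices lie in $D$, and its part in $D$ has size at most $m/c$;
* it runs through each ribbon lengthwise, at most as many times as the width of the band.

### 7.2 Small graphs over the chart

*Proof of Theorem 4.4(2).* Suppose first that $g>g_0$. A graph over $\Theta$ of size at most $N$ is a minor of a triangle-free subcubic graph of size $O(N)$ embedded in $\Sigma$. Proposition 2.7 gives a subdivision of this graph in the torso, and that subdivision is a hybrid subgraph. So assume $g\le g_0$, which makes $\kappa$ bounded.

**Step 1: Hubs.** By Lemma 5.3(4a), we can choose greedily $N$ remote cells for each free petal, all at pairwise distance more than $L/2$. Apply Lemma 5.1 in $\Gamma_{\rm out}$ to each cell, with $\lambda=n=\sigma$. By (Z3), the resulting discs avoid one another and the zones. Choose $D^+$ disjoint from them.

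By (Z1), each disc has $\sigma$ disjoint *spokes* from its third cycle to its last. By (F3), we may assume that each spoke meets each of these cycles in a path. The *hub* is the disc bounded by the middle cycle, and its *sources* are the nodes where the spokes leave it. Delete from $\Gamma'$ all nodes of hubs other than sources, and keep at each source only its outward spoke edge.

A set of fewer than $\sigma/3$ nodes misses, for each hub, a spoke and a cycle outside the hub. Paths can detour along these cycles without changing their homology class. So Lemma 7.2 holds in the new graph for $x=\sigma/10$. Moreover, the exits of each slot have rank at least $\sigma/3$ with respect to $T$, by Lemma 7.1. So do the sources of each hub, by (Z1).

**Step 2: Linking.** Take bands from Lemma 7.2, and narrow them so that no ribbon meets a hub. Put $y=(2w+3)(Nn_1+2\kappa+3)$. Choose greedily a set linked to $T$ that contains $bw$ exits of each slot and $y$ sources of each hub.

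Link this set using Lemma 2.8, and discard the band paths that the linkage meets. As $w\ll\sigma$, the bands still have width at least $w$. The linking paths start in collars and therefore stay there. In particular, they preserve the cyclic order of the exits. By Lemma 6.1, each slot now has $w$ copies of its petal in the right position.

**Step 3: A new hole for each hub.** The $y$ paths from a hub divide its collar into $y$ regions. At most $Nn_1+2\kappa+2$ of them contain another hub, or border the zone, a ribbon, or the part of $\partial D$ outside the top row. So there are $2w+3$ consecutive paths with no such region between them.

Continue these paths inward along their spokes. Join the first $w$ to the last $w$ around the far side of the hub, using its $w$ outermost cycles. This gives a new band of width $w$ that encloses the cell and the three middle spokes.

By Lemma 5.3(3), the nodes of the cell have disjoint paths across the three innermost cycles met by the spokes. By Menger's theorem, they can be linked to the middle spokes, and this preserves their cyclic order. The new ribbon thus creates a new hole that carries the free petal.

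**Step 4: Routing.** Draw the given graph on the resulting surface with its vertices in $D$, and remove a small disc around each vertex that is not a root. Apply Proposition 2.6 to its edges and to one arc across each ribbon. The graph then passes through the ribbons $O_{\mathcal H}(N^4)\le w$ times, so it is a minor of the frame. ∎

### 7.3 Thin graphs over an anchoring

Part (3) needs linearly many cells to be linked to $T$ at once. Individually linked cells may compete for the same vertices. The next lemma shows that, in a surface, this costs only a constant factor.

**Lemma 7.3.** *Let $Q_1,\dots,Q_n$ be disjoint cliques of $\Gamma'$ of size at most three, with a system of representatives linked to $T$. Suppose that each $Q_i$ is linked to $T$ in $\Gamma'-v$ for every $v\notin Q_i$. If $X$ is linked to $T$ and $n>100(|X|+g)$, then some $Q_i$ is disjoint from $X$ and $X\cup Q_i$ is linked to $T$.*

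*Proof.* For a flat $F$, let $\partial F$ consist of its vertices that lie in $T$ or have a neighbour outside $F$. By Menger's theorem, $|\partial F|$ equals the rank of $F$. Suppose that the lemma fails. Then adding any $Q_i$ to the closure $F$ of $X$ raises the rank by less than $|Q_i|$.

We enlarge $F$ twice, for $e=2$ and then for $e=1$. Before each step, every $Q_i$ disjoint from $F$ raises its rank $f$ by at most $e$. Choose a maximal family $I$ of such sets that together raise the rank by $e|I|$. We claim that $|I|\le3f+2g$.

For $i\in I$, let $F_i$ be the closure of $F\cup Q_i$. By submodularity, the sets $F_i\setminus F$ are disjoint. A vertex of $\partial F\setminus\partial F_i$ has a neighbour outside $F$, and all such neighbours lie in $F_i\setminus F$. So $\partial F\subseteq\partial F_i$ for all but at most $f$ indices.

For each remaining index we have $|\partial F_i\setminus F|=e<|Q_i|$. Let $K_i$ be the component of $\Gamma'[F_i\setminus F]$ that contains $Q_i$. It has two neighbours in $\partial F$. Otherwise, after deleting one vertex of $F$, the set $\partial F_i\setminus F$ would separate $Q_i$ from $T$.

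Link to $T$ a basis of $F$ together with $e$ suitable vertices of each $Q_i$. The paths starting in $F$ use all of $\partial F$, and those starting in $F_j$ use all of $\partial F_j$. So a path starting in $Q_i$ avoids $F$ and every other $F_j$.

Contract each $K_i$ together with one such path, and add a vertex in $D$ adjacent to all of $T$. We obtain a bipartite graph of Euler genus at most $g$. Each contracted vertex has three neighbours among $f+1$ other vertices. By Euler's formula there are at most $2f+2g$ contracted vertices, which proves the claim.

Replace $F$ by the closure of $F\cup\bigcup_{i\in I}Q_i$. Its rank is at most $7f+4g$. By the maximality of $I$, every set disjoint from it raises its rank by at most $e-1$.

After both steps, $F$ meets every $Q_i$ and has rank $f\le49|X|+32g$. At most $f$ of the sets have their representative in $F$, and each of the others meets $\partial F$. So $n\le2f$, a contradiction. ∎

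*Proof of Theorem 4.4(3).* Implicit constants now depend on $\mathcal H$ and $r$. We may assume that $m$ is large, since otherwise the statement holds with a large $\alpha'$.

**Step 1: Choosing cells.** For each free petal, take the family of Lemma 5.3(4b). Choose $D^+$ to avoid the cells of at least half of each family. By Lemma 7.1, each family has $\Omega(m)$ members whose representatives are linked to $T$.

Take bands of width $\Omega(m)$. Split each into a large constant number of narrower bands, and keep one whose ribbon contains few representatives from every family. Discard those members.

A cell may hold its pattern at only some of its nodes, and its other nodes may be shared with many cells. To handle this, let $\varepsilon>0$ be a small constant and put $m_i=\varepsilon^im$. For each family, let $j(i)$ be the largest $j$ such that $m_i$ of its root sets extend, within their cells, to pairwise disjoint sets of $j$ nodes. This number lies in $[1,3]$ and does not decrease with $i$. So there is an $i\le2n_1+1$ with $j(i)=j(i+1)$ for all families.

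Fix the corresponding $m_i$ extended sets in each family. In each family, take a maximal disjoint collection of their further extensions by one node. Let $Z_0$ be the union of all these collections, so $|Z_0|=O(\varepsilon m_i)$. Discard the extended sets that meet $Z_0$. For every remaining set, all other nodes of its cell lie in $Z_0$.

**Step 2: Linking.** By Lemma 5.3(3), the remaining sets satisfy the hypothesis of Lemma 7.3. Choose $x$ exits of each slot greedily, and then $x$ sets from each family by that lemma, so that their union is linked to $T$. Here $x=\Omega(m_i)$, with a constant that does not depend on $\varepsilon$.

Link them using Lemma 2.8, and discard the band paths that the linkage meets. If $\varepsilon$ is small, at least half of each band survives. All linking paths then lie in collars.

A torso edge of a chosen cell can be used by a linking path or a band path only if it has an end in $Z_0$. So at most $2|Z_0|\le x/2$ cells are affected, and we discard them. For each remaining cell, keep only the paths from its actual roots.

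**Step 3: Making the roots consecutive.** Fix a free petal, and keep only its cells in the collar that contains most of them. Cut the corresponding component of $\partial\Sigma'$ open at a point. The pegs reached from one cell span an interval. By planarity these intervals are nested or disjoint, so they form a forest under inclusion. At least half of them have at most one child. Keep those of one parity of depth, choosing the larger class.

If a cell has no child, its pegs are consecutive within its family. Suppose it has one child, and by symmetry that the child lies between its first two pegs. Continue the first path along $\partial\Sigma'$ to the child's first peg. Then follow the child's first path, a torso edge of the child, and the child's last path. Now the pegs of the cell are consecutive, and they are in the same order as before.

Each resulting petal occupies at most two arcs of $\partial\Sigma'$: the arc just traversed, and the arc spanned by its pegs. Within one family these arcs are disjoint. Discard the $O(1)$ petals whose arcs leave the top row of $D$. Keep a constant fraction whose roots arrive in the same order.

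**Step 4: Separating the families.** Regard each exit as occupying the peg that it reaches, and the exits of each slot as a family. Every point of $\partial\Sigma'$ lies in at most one arc of each family. Hence only $O(x)$ pairs of arcs intersect. By deleting the members with many conflicts and then choosing greedily, we keep $\Omega(x)$ members of each family with no conflicts.

Next, scan $\partial\Sigma'$ and choose disjoint arcs, one for each family, each containing the pegs of $\Omega(x)$ of its members. Keep only these members. The exits have retained their cyclic order, and Lemma 6.1 turns them into petals. We obtain a frame for an anchoring of $\Theta$, in which the bands have width $\Omega(m)$ and every slot has $\Omega(m)$ petals.

**Step 5: Routing.** Let $Y$ be thin over this anchoring. Each of its strips is a neighbourhood of an arc or a point. By Proposition 2.6, we may assume that these arcs pass through the ribbons a number of times bounded in terms of $Y$ and $\kappa$.

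Draw $k$ copies of $Y$ side by side in the strips. Place their vertices in $D$, and let their root edges run in parallel along the arcs and then along $\partial\Sigma'$ to the pegs. This drawing has size $O_Y(k)$, uses $O_Y(k)$ petals, and passes $O_Y(k)$ times through each ribbon. It is a minor of the frame for some $k=\Omega_Y(m)$. Since $\theta/m$ is bounded in terms of $\mathcal H$, $r$, and $N$, this proves (3). ∎

## 8 Proofs of the main results

Put $t=\mathsf{apex}_{\mathcal H}(G)$. As $\mathcal H$ has finitely many obstructions, one of them, say $H$, satisfies $\mathsf{apex}_{\mathsf{excl}(H)}(G)=\Omega(t)$. Lemma 3.1 gives parts $H^j$ and disjoint subgraphs $G_j$ with $\tau_{H^j}(G_j)=\Omega(t)$.

*Proof of Theorem 1.1.* Fix $r$ with $K_r\notin\mathcal G$. A *configuration* consists of an obstruction $H$, a partition of it into parts $H^j$, and one of two choices for each part. Either the part is marked as *loose*, or it is given a chart from the set $\mathfrak T_r$ for $\mathsf{excl}(H^j)$, together with an anchoring. There are finitely many configurations.

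Each configuration defines a class $\mathcal C$ as in Lemma 4.3, where $\mathcal Y$ is the set of loose parts. Choose $N$ so that every such class not contained in $\mathcal G$ has a member outside $\mathcal G$ of size at most $N$. For each configuration that satisfies the hypotheses of Lemma 4.3, fix thin graphs as in its conclusion. Finally, let $\theta_0$ be large enough that every robust wall of order $\theta\ge\theta_0$ satisfies Theorem 4.4, and that part (3) gives $\Omega(\theta)$ copies of each of the fixed thin graphs that apply.

Now let $G\in\mathcal G$. We may assume that $t$ is large. By Lemma 3.3, each $G_j$ has disjoint subgraphs containing strict $\mathsf{excl}(H^j)$-brambles of total order $\Omega(t)$.

* If half of this total comes from brambles too small to yield a wall of order $\theta_0$, then $G_j$ contains $\Omega(t)$ disjoint $H^j$-minors. Mark the part as loose.
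* Otherwise, Lemma 3.4 gives robust walls of order at least $\theta_0$ in disjoint subgraphs, with total order $\Omega(t)$. Apply Theorem 4.4 in each subgraph. The walls that yield the same chart and anchoring have total order $\Omega(t)$ for some choice. Assign this choice to the part.

This defines a configuration. By Theorem 4.4(2), every member of its class $\mathcal C$ of size at most $N$ is a minor of $G$. So $\mathcal C\subseteq\mathcal G$, by the choice of $N$. By Theorem 4.4(1), some member of $\mathcal C$ has $H$ as a minor. Hence Lemma 4.3 applies.

By Theorem 4.4(3), each $G_j$ that is not loose contains $\Omega(t)$ disjoint copies of its thin graph as minors. Together with the loose parts, they form an $\mathcal H$-barrier of size $\Omega(t)$. ∎

*Proof of Theorem 1.2.* We may assume that $G$ is $K_r$-minor-free for some $r=O_{\mathcal H}(k)$, since otherwise it has a barrier of size $k$. Suppose $t\ge\alpha k^c$ for sufficiently large $\alpha$ and $c$.

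By Lemma 3.2, each $G_j$ has either $k$ disjoint $H^j$-minors or a strict $\mathsf{excl}(H^j)$-bramble of order $\Omega(t/k)$. In the second case, apply Lemma 3.4 and then Theorem 4.4 with $N=O_{\mathcal H}(k^2)$. By parts (1) and (2) and Lemma 4.1, $G_j$ contains $k$ models of $H^j$ that use each vertex at most twice.

Taking unions over $j$ gives a half-integral $\mathcal H$-barrier of size $k$. ∎

*Proof of Theorem 1.3.* It suffices to find $2k$ pairwise intersecting connected subgraphs outside $\mathcal H$ that use each vertex at most twice. A clique minor of order $r=O_{\mathcal H}(k^2)$ provides them: take $2k$ disjoint cliques outside $\mathcal H$, and one further vertex for each pair.

If there is no such minor, apply Lemma 3.4 and Theorem 4.4 with $N=O_{\mathcal H}(k^2)$. The graph in part (1) can be made connected by adding edges in the surface. Superimpose $2k$ copies of it as in Lemma 4.1, and give each copy a pendant edge that crosses all the other copies. By part (2), the resulting graph is a minor of $G$. ∎

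## 9 Consequences and open problems

**The integral gap.** By Theorem 1.1 and [6], every EP-pair has gap $O(k\log k)$, and the logarithm can be needed only when $\mathcal G$ is the class of all graphs.

**The half-integral gap.** Cubic graphs of logarithmic girth show that the gap in Theorem 1.2 is $\Omega(k\log k)$ already for forests. We expect $O_{\mathcal H}(k\log k)$ to be the truth, but we have not proved it. Our exponent is large, mainly because Proposition 2.2 is applied with $r$ of order $k$.

Even for fixed $r$, our method does not give a linear half-integral gap. A half-integral packing may need cycles around its free petals, and Section 7.3 provides linearly many petals without such cycles. For EP-pairs, Lemma 4.3 shows that these cycles can be avoided.

**Algorithms.** The constants in our proofs come from Higman's lemma and from finitely many witnesses. An effective version could lead to a constant-factor approximation for packing in every EP-pair with a proper environment class.
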